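# An elementary proof of Neeb's classification of the semibounded representations of the Virasoro group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neeb proved that the irreducible semibounded unitary representations of the Virasoro group are the highest weight representations and their duals. He also showed that the momentum set of such a representation is the closed convex hull of one coadjoint orbit, and he determined its cone of semibounded elements. We prove all of this from three short lemmas. The proof uses no complex geometry, Schwarzian derivative, convexity theorem, energy bounds or integration theorem for Lie algebra modules. It also shows that a one-sided bound for a single nonzero vector field suffices for the classification.

## 1. The theorem

Neeb's paper [N] is partly a survey. Its principal classification result consists of Theorems 8.21 and 8.22, and we prove both in full. The separate results of [N] on Fock spaces and $C^*$-algebras are not considered here. We keep the sign conventions of [N].

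### The group

Let $S^1=\mathbb R/2\pi\mathbb Z$, and identify a function $f$ with the vector field $f\partial_\theta$. The Virasoro algebra is the Fréchet space $\mathfrak g=\mathbb R\oplus C^\infty(S^1,\mathbb R)$ with bracket

$$
[(z,f),(w,k)]=\Big(\int_0^{2\pi}(f'''+f')k\,d\theta,\ fk'-f'k\Big). \tag{1}
$$

The Virasoro group $G$ is the corresponding simply connected Lie group. We use only the following features of its construction.

- $G$ is a connected central extension of $\mathrm{Diff}_+(S^1)$ and has an exponential map.
- The element $r=(0,1)$ generates the lift of the rotations, so $\exp(2\pi r)$ is central.
- The maps induced by $\mathrm{Ad}(G)$ on the second component of $\mathfrak g$ are exactly the changes of variable
$$\psi_*f=(f\psi')\circ\psi^{-1},\qquad \psi\in \mathrm{Diff}_+(S^1).$$

Writing $f>0$ for "positive everywhere", put

$$
W_{\max}=\{(z,f):f>0\},\qquad
W_{\min}=\mathrm{Ad}(G)\{(z,a): z,a \text{ positive constants}\}.
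$$

### Representations

Let $(\rho,\mathcal H)$ be a unitary representation of $G$. Inner products are linear in the first variable. A vector $u$ is *smooth* if $g\mapsto\rho(g)u$ is smooth, and $\rho$ is *smooth* if the space $\mathcal H^\infty$ of these vectors is dense.

For smooth $\rho$, set $T(x)=i\,\mathrm d\rho(x)$. These symmetric operators preserve $\mathcal H^\infty$ and satisfy

$$
\rho(g)T(x)\rho(g)^{-1}=T(\mathrm{Ad}(g)x). \tag{2}
$$

For each smooth $u$, the linear map $x\mapsto T(x)u$ is continuous. Each $T(x)$ is essentially self-adjoint, since a dense invariant space of differentiable vectors of a unitary one-parameter group is a core for its generator [RS, Theorem VIII.10].

Extend $T$ complex linearly, and put $L_n=T(0,e^{in\theta})$ and $Z=24\pi\,T(1,0)$. On $\mathcal H^\infty$ we have

$$
[L_n,L_m]=(n-m)L_{n+m}+\delta_{n,-m}\frac{n^3-n}{12}Z,
\qquad \langle L_nu,w\rangle=\langle u,L_{-n}w\rangle . \tag{3}
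$$

A *highest weight representation* of weight $(c,h)$ is a unitary representation with a smooth unit vector $v$ such that $\rho(G)v$ spans a dense subspace and

$$
Zv=cv,\qquad L_0v=hv,\qquad L_nv=0\quad(n>0).
$$

This is [N, Definition 8.20]. Such a representation is smooth, because $\rho(G)v\subseteq\mathcal H^\infty$.

For a smooth unit vector $u$, define $\Phi(u)\in\mathfrak g'$ by $\Phi(u)(x)=-\langle T(x)u,u\rangle$. The *momentum set* $I_\rho$ is the weak-$*$ closed convex hull of all the $\Phi(u)$. Put

$$
s_\rho(x)=\sup\operatorname{Spec}\overline{T(x)}
=\sup_{u\in\mathcal H^\infty,\ \|u\|=1}\langle T(x)u,u\rangle .
$$

The representation is *semibounded* if $s_\rho$ is bounded above on a nonempty open set. Let $W_\rho$ and $C_\rho$ be the interiors of $\{s_\rho<\infty\}$ and $\{s_\rho\le0\}$, respectively.

The dual representation acts on the conjugate Hilbert space. It has the same smooth vectors, and $T$ is replaced by $-T$. In particular, duality preserves semiboundedness.

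**Theorem.**

**(A)** *Let $\rho$ be a highest weight representation with vector $v$ and weight $(c,h)$. Then $c,h\ge0$, the representation is irreducible and semibounded, and*

$$
I_\rho=\overline{\operatorname{conv}}\big(\mathrm{Ad}^*(G)\Phi(v)\big).
$$

*If $(c,h)\ne(0,0)$, then $W_\rho=-W_{\max}$ and $-W_{\min}\subseteq C_\rho$.*

**(B)** *For an irreducible smooth unitary representation $\rho$ of $G$, the following are equivalent.*

- (i) *$\rho$ is semibounded.*
- (ii) *For at least one $(z,f)\in\mathfrak g$ with $f\not\equiv0$, the operator $T(z,f)$ is bounded above or bounded below.*
- (iii) *$\rho$ or its dual is a highest weight representation.*

The functional $\Phi(v)$ is denoted by $-i\lambda$ in [N].

## 2. Previous work and what is new

Apart from condition (ii), the theorem is due to Neeb. His proof has two main parts.

The first is convex geometry [N, §8]. He computes the adjoint action with the Schwarzian derivative and proves that an orbit invariant is concave. From this he obtains a convexity theorem for adjoint orbits, and then classifies the open invariant cones and the semi-equicontinuous coadjoint orbits.

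The second is complex geometry [N, §§5, 8]. He realizes the representation in holomorphic sections over $\mathrm{Diff}_+(S^1)/S^1$, using the Kirillov–Yuriev complex structure. He then extends flows holomorphically and applies a theorem on momentum sets of reproducing kernel spaces.

The closest other results I know are the following.

- Goodman and Wallach [GW] integrated the unitary highest weight modules, using energy bounds. Existence for a given $(c,h)$ is not asserted in the theorem and is not used below.
- Fewster and Hollands [FH], following Flanagan [F], obtained sharp lower bounds for nonnegative vector fields by conjugating positive fields to constant ones. They assume positivity of the energy.
- Neeb and Salmasian [NS] decomposed all positive energy representations as direct integrals of highest weight representations. They use holomorphic bundles over the Kirillov–Yuriev manifold and Lempert's complex structures on $G$.
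- Zellner [Z, Theorem 2.18] proved that continuous positive energy representations are smooth and semibounded. He uses Nelson's commutator theorem, the Trotter property and part of the proof of Neeb's convexity theorem.

I know of no earlier proof of the whole theorem that avoids this machinery. The contribution here is such a proof, together with the weaker hypothesis (ii). There are three simplifications.

1. Finite averages of rotations give all the information about invariant cones that is needed. The cones need not be open or closed, and the central term of the adjoint action is never computed in general (Lemma 1).
2. A highest weight vector is only assumed cyclic for the *group*, so positivity of the energy needs proof. We obtain it by showing that one scalar function on $G$ has zero derivative (Lemma 3).
3. A three-case computation shows that the infimum of $\langle T(x)u,u\rangle$ over all smooth unit vectors equals the infimum over one orbit. This gives the momentum set and both statements about cones at once (§4).

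Several ingredients are borrowed. Averaging over rotations and the weights $(\psi')^2$ occur in Neeb's treatment of open cones [N, Theorem 8.3]. The integral in Lemma 2 adapts [N, Proposition 4.11]. Case 1 in §4 is the Flanagan–Fewster–Hollands idea. Each is proved here in the form needed.

Beyond the facts in §1, we use only basic calculus on Lie groups and textbook functional analysis: the spectral theorem, Schur's lemma, the Baire and Hahn–Banach theorems, and continuity of locally bounded convex functions.

## 3. Three lemmas

An *invariant cone* is a subset of $C^\infty(S^1,\mathbb R)$ stable under sums, positive scalar multiples and all the maps $\psi_*$.

**Lemma 1.**

(a) *If $f>0$, then $\psi_*f$ is a positive constant for some $\psi$.*

(b) *An invariant cone containing a function that is positive at one point contains every function that is positive everywhere. The same holds with "negative" in place of "positive".*

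*Proof.* Every smooth positive function is proportional to $\psi'$ for some $\psi\in\mathrm{Diff}_+(S^1)$. For (a), take $\psi'$ proportional to $1/f$.

For (b), let $f$ belong to the cone and be positive somewhere. Choose a nonzero smooth $\chi\ge0$ supported in $\{f>0\}$, and take $\psi'$ proportional to $\chi+\varepsilon$. For small $\varepsilon>0$, the function $k=\psi_*f$ satisfies

$$
\int_0^{2\pi}k\,d\theta=\int_0^{2\pi}f\,(\psi')^2\,d\theta>0 .
$$

The Riemann sums $\frac1N\sum_{j=1}^N k(\theta+2\pi j/N)$ belong to the cone and converge uniformly to the mean of $k$. So the cone contains an everywhere positive function. By (a) and scaling, it contains all of them. For the negative version, apply this to the negative of the cone. ∎

**Lemma 2.** *Let $\rho$ be a smooth representation on $\mathcal H\neq0$ that satisfies condition* (ii) *and in which $Z$ is scalar. Then $\rho$ or its dual has a smooth unit vector $v$ with $L_nv=0$ for all $n>0$. If $\rho$ is irreducible, $v$ can be chosen to be an eigenvector of $L_0$.*

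*Proof.* Since $Z$ is scalar, whether $T(z,f)$ is bounded below depends only on $f$. By (2), the functions $f$ with this property form an invariant cone. It contains a nonzero function by (ii), so it contains $1$ or $-1$ by Lemma 1. Passing to the dual if necessary, we may assume that $H=\overline{L_0}$ is bounded below.

Write $H=N+A$, where $N=\lfloor H\rfloor$ is the integer part and $A$ is the fractional part. We have $\rho(\exp tr)=e^{-itH}$, and $A$ is a bounded Borel function of $\rho(\exp 2\pi r)$. Hence $A$ commutes with $\rho(G)$. It therefore preserves $\mathcal H^\infty$ and commutes with every $L_n$.

Let $k$ be the least eigenvalue of $N$. Its eigenprojection is $Q=\frac1{2\pi}\int_0^{2\pi}e^{it(k-N)}dt$. For $u\in\mathcal H^\infty$,

$$
\rho(g)Qu=\frac1{2\pi}\int_0^{2\pi}e^{it(k+A)}\rho(g\exp tr)u\,dt .
$$

The integrand is smooth in $(t,g)$, so $Qu$ is smooth. By density we can choose $u$ so that $v=Qu$ is a unit vector.

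Now $[L_0,L_n]=-nL_n$ gives $NL_nv=(k-n)L_nv$. By minimality of $k$, we get $L_nv=0$ for $n>0$. If $\rho$ is irreducible, then $A$ is scalar by Schur's lemma, and $v$ is an eigenvector of $L_0$. ∎

**Lemma 3.** *A highest weight representation of weight $(c,h)$ is irreducible and satisfies $Z=c$ and $L_0\ge h$.*

*Proof.* By (2), the symmetric operator $Z$ equals $c$ on the dense span of $\rho(G)v$. Hence $Z=c$ on $\mathcal H^\infty$.

For $k>0$, let $V_k$ be the span of the vectors

$$
L_{-n_1}\cdots L_{-n_j}v,\qquad n_1,\dots,n_j\ge1,\quad n_1+\dots+n_j=k .
$$

Put $V_0=\mathbb Cv$, and $V_k=0$ for $k<0$. These are finite-dimensional subspaces of $\mathcal H^\infty$. Commuting $L_n$ to the right with (3) shows that $L_nV_k\subseteq V_{k-n}$ and that $L_0=h+k$ on $V_k$. In particular, the $V_k$ are mutually orthogonal.

Let $P_k$ be the orthogonal projection onto $V_k$, and let $P=\sum_kP_k$. We claim that $P=1$.

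Let $u$ be smooth and $n\in\mathbb Z$. The operator $L_n$ maps $P_{k+n}u$ into $V_k$. It maps the smooth vector $u-P_{k+n}u$ into $V_k^\perp$, because $L_{-n}V_k\subseteq V_{k+n}$. Thus $P_kL_nu=L_nP_{k+n}u$, and so

$$
\langle P_kL_nu,u\rangle=\langle P_{k+n}u,L_{-n}u\rangle .
$$

In this identity the projections act only on the fixed vectors $L_nu$ and $u$. We may therefore sum over $k\in\mathbb Z$, obtaining

$$
\langle PL_nu,u\rangle=\langle Pu,L_{-n}u\rangle .
$$

Since $Z$ is a real scalar, it follows that

$$
\langle PT(x)u,u\rangle=\langle Pu,T(x)u\rangle \tag{4}
$$

whenever $x=(z,f)$ with $f$ a real trigonometric polynomial. Such $x$ are dense in $\mathfrak g$, and $x\mapsto T(x)u$ is continuous. So (4) holds for all $x\in\mathfrak g$.

Consider the smooth function $F(g)=\|P\rho(g)v\|^2$. With $u=\rho(g)v$, equation (4) gives

$$
\frac{d}{dt}\Big|_{t=0}F(\exp(tx)g)
=-i\langle PT(x)u,u\rangle+i\langle Pu,T(x)u\rangle=0 .
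$$

Thus $dF=0$. Since $G$ is connected, $F$ is constantly $1$, its value at the identity. Hence $\rho(G)v\subseteq P\mathcal H$, and cyclicity gives $P=1$.

So $\mathcal H$ is the Hilbert sum of the $V_k$. Consequently $\overline{L_0}\ge h$, and its $h$-eigenspace is $\mathbb Cv$. A bounded operator commuting with $\rho(G)$ preserves this eigenspace. It therefore acts as a scalar on $v$, and by cyclicity on all of $\mathcal H$. This proves irreducibility. ∎

## 4. Proof of the theorem

### Part (A)

Irreducibility is part of Lemma 3. For $n\ge1$, equation (3) gives

$$
0\le\|L_{-n}v\|^2=2nh+\frac{c}{12}(n^3-n).
$$

Taking $n=1$ gives $h\ge0$, and letting $n\to\infty$ gives $c\ge0$.

If $c=h=0$, then $Z$ and all the $L_n$ annihilate $v$. By continuity $T(x)v=0$ for all $x$, so the orbit map of $v$ has zero differential. The representation is then trivial and (A) is clear. Assume from now on that $(c,h)\ne(0,0)$.

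Let $S$ be any $G$-invariant set of smooth unit vectors containing $v$, and put

$$
m_S(x)=\inf_{u\in S}\langle T(x)u,u\rangle\in[-\infty,\infty).
$$

This function is concave, positively homogeneous, upper semicontinuous and $\mathrm{Ad}(G)$-invariant. We show that **$m_S$ does not depend on $S$** by computing it at each $x=(z,f)$.

*Case 1: $f>0$.* By Lemma 1(a), $x$ is conjugate to some $(w,a)$ with $a$ a positive constant. We have $T(w,a)=\frac{cw}{24\pi}+aL_0$. By Lemma 3, its least expectation value is attained at $v$. Hence

$$
m_S(x)=\frac{cw}{24\pi}+ah . \tag{5}
$$

*Case 2: $f\ge0$.* Since $L_0\ge0$, interchanging two infima gives

$$
m_S(x)=\inf_{u\in S}\,\inf_{\varepsilon>0}\big\langle (T(x)+\varepsilon L_0)u,u\big\rangle
=\inf_{\varepsilon>0}m_S(z,f+\varepsilon).
$$

By Case 1, this does not depend on $S$.

*Case 3: $f$ is negative somewhere.* We claim that $m_S(x)=-\infty$.

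Since $Z$ is scalar, finiteness of $m_S$ depends only on the second component of its argument. The functions for which it is finite form an invariant cone, which contains all everywhere positive functions by Case 1. If this cone contained $f$, it would contain the negative constants by Lemma 1(b), and hence every function.

It therefore suffices to find one point where $m_S=-\infty$. Take

$$
y=(0,\sin2\theta),\qquad p=(3\pi,\ 1-\cos2\theta).
$$

By (1), $[y,p]=(6\pi,\ 2-2\cos2\theta)=2p$. Thus $\gamma(t)=\mathrm{Ad}(\exp ty)p$ satisfies $\gamma'=2\gamma$, so $\gamma(t)=e^{2t}p$. Moreover,

$$
T(p)=\frac c8+L_0-\frac12(L_2+L_{-2}),\qquad
\langle T(p)v,v\rangle=\frac c8+h>0 .
$$

By invariance,

$$
m_S(-p)=m_S(-e^{2t}p)\le-e^{2t}\Big(\frac c8+h\Big)\qquad\text{for every }t .
$$

Hence $m_S(-p)=-\infty$, which proves the claim.

Write $m$ for the common function $m_S$. Taking $S$ to be the set of all smooth unit vectors gives $s_\rho(x)=-m(-x)$. The remaining assertions of (A) now follow.

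*The momentum set.* By Hahn–Banach separation in the weak-$*$ topology,

$$
\overline{\operatorname{conv}}\,\Phi(S)=\{\xi\in\mathfrak g' : \xi(x)\le -m(x)\text{ for all }x\in\mathfrak g\}.
$$

If $S$ consists of all smooth unit vectors, the left side is $I_\rho$. If $S=\rho(G)v$, it is $\overline{\operatorname{conv}}(\mathrm{Ad}^*(G)\Phi(v))$, by (2). So these two sets are equal.

*The cone $W_\rho$.* By Cases 1 and 3, the set $\{m>-\infty\}$ lies between $\{(z,f):f>0\}$ and $\{(z,f):f\ge0\}$. Its interior is therefore $W_{\max}$, and $W_\rho=-W_{\max}$.

*Semiboundedness.* The closed sets $\{m\ge-j\}$, $j\in\mathbb N$, cover the open subset $W_{\max}$ of the Fréchet space $\mathfrak g$. By Baire's theorem one of them has an interior point. Hence $\rho$ is semibounded.

*The cone $C_\rho$.* A concave function bounded below on a nonempty open set is continuous on the interior of the set where it is finite. Thus $m$ is continuous on $W_{\max}$. By (5), $m>0$ on $W_{\min}$. So $W_{\min}$ lies in the interior of $\{m\ge0\}$, which is $-C_\rho$. ∎

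### Part (B)

(i) implies (ii), because every nonempty open subset of $\mathfrak g$ contains some $(z,f)$ with $f\not\equiv0$.

Assume (ii). Schur's lemma, applied to the central subgroup $\exp(\mathbb R(1,0))$, shows that $Z$ is scalar. Lemma 2 then gives, in $\rho$ or its dual, a smooth unit eigenvector of $L_0$ annihilated by all $L_n$ with $n>0$. It is cyclic by irreducibility. This is (iii).

Finally, (iii) implies (i) by part (A) and duality. ∎

## 5. The diffeomorphism group

Lemma 2 also gives Neeb's companion result that all semibounded representations of $\mathrm{Diff}_+(S^1)$ are trivial [N, Theorem 8.7]. The same argument covers the universal covering group. For reducible representations that case was left open in [N, Problem 8.9], where a direct integral decomposition was proposed. Such a decomposition was later established in [NS], but we do not need it.

The computation below is that of Gomes [G], arranged so that the vector need not be an eigenvector of $L_0$.

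**Corollary.** *Let $\rho$ be a smooth unitary representation of $\mathrm{Diff}_+(S^1)$ or of its universal cover. If $i\,\mathrm d\rho(f)$ is bounded above or below for one nonzero vector field $f$, then $\rho$ is trivial.*

*Proof.* Pull $\rho$ back to $G$, so that $Z=0$. The orthogonal complement of the fixed vectors is invariant. Its projection commutes with $\rho(G)$ and so preserves smooth vectors. The representation on this complement is therefore smooth and satisfies (ii).

Suppose the complement is nonzero. After dualizing if necessary, Lemma 2 gives a smooth unit vector $v$ in it with $L_nv=0$ for $n>0$. Put $E=\langle L_0v,v\rangle$. For $n\ge1$, equation (3) gives

$$
L_nL_{-n}v=2nL_0v,\qquad
L_nL_{-n}^2v=2nL_{-n}(2L_0+n)v,\qquad
L_{2n}L_{-n}^2v=6n^2L_0v .
$$

Consequently

$$
\|L_{-n}v\|^2=2nE,\qquad
\|L_{-n}^2v\|^2=8n^2\|L_0v\|^2+4n^3E,\qquad
\langle L_{-n}^2v,L_{-2n}v\rangle=6n^2E,
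$$

and therefore

$$
0\le\|L_{-n}^2v-nL_{-2n}v\|^2=8n^2\|L_0v\|^2-4n^3E .
$$

Letting $n\to\infty$ gives $E\le0$. Hence $L_{-n}v=0$ for all $n\ge1$, and $L_0v=\frac12L_1L_{-1}v=0$.

By continuity, $T(x)v=0$ for all $x\in\mathfrak g$. Since $G$ is connected, $v$ is fixed. This contradicts the choice of $v$ as a unit vector orthogonal to the fixed vectors. ∎
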